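\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Tn}{\Theta_{n}}
\newcommand{\Tb}{\Theta_{\bn}}
\newcommand{\PSeg}{\cP_{\mathrm{Seg}}}
\newcommand{\PrSeg}{\cP_{\mathrm{rSeg}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
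\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\title[$\Theta_n$-spaces and iterated Segal spaces: the sharp form]{On the Sharp Form of the Equivalence between $\Theta_{n}$-Spaces and Iterated Segal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how much of the indexing category is needed for the equivalence between Segal $\Theta_n$-objects and $n$-fold Segal objects. In $\infty$-categories with pullbacks and $m$-truncated mapping spaces, the multisimplices $([k_1],\dots,[k_n])$ with $\sum_i\max(k_i-1,0)\le m+2$ suffice, and no smaller retract-closed subcategory does. We prove the corresponding statement for every product $\Theta_{n_1}\times\dots\times\Theta_{n_k}$, for all $n\le\omega$ and all $m\le\infty$. The proof rests on a formula for the boundary of a pasting diagram.
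\end{abstract}
\maketitle

\section{Introduction}

There are two standard ways to encode an $(\infty,n)$-category as a presheaf of spaces satisfying Segal conditions. Barwick's \emph{$n$-fold Segal spaces} \cite{Barwick} are presheaves on $\Delta^n$, whose objects can be pictured as rectangular grids of cells. Rezk's \emph{$\Tn$-spaces} \cite{Rezk} are presheaves on Joyal's category $\Tn$, whose objects are globular pasting diagrams, or equivalently planar rooted trees of height at most $n$. Every grid determines a pasting diagram. This gives a functor $\tau\colon\Delta^n\to\Tn$, which factors through $\Theta_{n_1}\times\dots\times\Theta_{n_k}$ whenever $n=n_1+\dots+n_k$.

The two theories were shown to agree by Barwick and Schommer-Pries \cite{BSP} and by Bergner and Rezk \cite{BR2}. Haugseng \cite{Hau} proved that restriction along $\tau$ identifies Segal $\Tn$-objects with reduced Segal objects on any of these products. His coefficients are presentable $\infty$-categories with ``good constants'', for example $\infty$-topoi. All these comparisons use the whole indexing category. Yet an ordinary category is determined by the $3$-skeleton of its nerve, so one expects much less to be needed when the coefficients are truncated.

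In this paper we find exactly what is needed. Call the number of edges of a tree minus its height the \emph{excess} of the tree, and let the excess of a tuple of trees be the sum of the excesses of its entries. A grid $([k_1],\dots,[k_n])$ thus has excess $\sum_i\max(k_i-1,0)$.

\begin{thm*}
Let $0\le m\le\infty$, and let $\cT$ be a full subcategory of $\Theta_{n_1}\times\dots\times\Theta_{n_k}$ that is closed under retracts. Restriction along $\tau$ is an equivalence from Segal $\Tn$-objects to reduced Segal $\cT$-objects, in every $\infty$-category with pullbacks and $m$-truncated mapping spaces, if and only if $\cT$ contains all objects of excess at most $m+2$. It is fully faithful in every such $\infty$-category if and only if $\cT$ contains all objects of excess at most $m+1$.
\end{thm*}

This is Theorem~\ref{thm:main}, where we also allow $n=\omega$. For $m=\infty$ it contains Haugseng's theorem, with no presentability or exactness assumption. For finite $m$ and $n$ it replaces the indexing category by a finite one, with a bound that is optimal and independent of $n$.

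The main step is a result about arbitrary, untruncated, Segal objects. Theorem~\ref{thm:boundary} says that, modulo the Segal conditions, a pasting diagram of height $h$ and excess $e$ is obtained from its boundary by contracting a single $(e-1)$-sphere of parallel $h$-cells. The proof keeps track of which Segal conditions it uses, and this lets us construct Segal objects from partial data.

For $m=\infty$ the sufficiency of our condition follows formally from \cite{Hau} by a Yoneda argument, as in \cite{Barkan}. Its necessity in that case is a variant of the minimality of $\Tn$ among dense subcategories of $(\infty,n)$-categories, which is recorded by Campion \cite[\S1]{Campion}. What is new here is the boundary formula and the case of finite $m$. The closest earlier result we know of is due to Barkan \cite{Barkan}, who shows that $\mathbb{E}_d$-monoids with $m$-truncated coefficients are determined in arities at most $m+3$. Like him, we extend truncated data by right Kan extension. Coskeletality results for nerves in dimensions one and two are well known; see for instance \cite{CL,Watson}. For $n=1$ the boundary formula is a form of the familiar description of $\mathfrak{C}[\partial\Delta^p]$ by the boundary of a cube \cite{HTT}. A different skeletal filtration of higher categories, based on orientals, is studied in \cite{GH}.

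The main theorem concerns Segal objects with no completeness condition. In the last section we prove its analogue for complete $\Tn$-spaces: weak $n$-categories are presented by the trees with at most $n+2$ edges, and every one of these is needed. We also classify the dense full subcategories of strict and of weak $n$-categories. For an arbitrary functor to $\Tn$ in place of $\tau|_{\cT}$, we obtain only a necessary condition (Proposition~\ref{propn:obstruction}).

\subsection{Notation}
We use the language of \cite{HTT}, and enlarge the universe when necessary. We write $\cS$ for the $\infty$-category of spaces and $\cS_{\le m}$ for that of $m$-truncated spaces. Being $\infty$-truncated is no condition. We put $\cP(\cD;\cC):=\Fun(\cD^{\op},\cC)$ and $\cP(\cD):=\cP(\cD;\cS)$. Objects are identified with the presheaves they represent, and $X(A):=\Map(A,X)$ for presheaves $A$ and $X$. The external product of presheaves is denoted by $\boxtimes$.

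\section{$\Tn$-Objects, Faces and Segal Conditions}

Here we set up the combinatorics of $\Tn$, using Berger's inductive description \cite{BergerWreath}, and recall the comparison theorem that we start from.

\begin{defn}
Let $\Theta_0$ be the terminal category, with object $C_0$. An object of $\Tn$ is a symbol $[p](I_1,\dots,I_p)$ with $p\geq0$ and $I_i\in\Theta_{n-1}$. A morphism $[q](J_1,\dots,J_q)\to[p](I_1,\dots,I_p)$ consists of $\phi\colon[q]\to[p]$ in $\Delta$ and morphisms $\psi_{ji}\colon J_j\to I_i$ for $\phi(j-1)<i\le\phi(j)$. Identifying $C_0$ with $[0]()$ makes $\Theta_{n-1}$ a full subcategory of $\Tn$. We write $\Theta_\omega$ for the union, with the convention $\omega-1=\omega$.

We put $\Sigma I:=[1](I)$, and call $C_j:=\Sigma^jC_0$ a \emph{globe}. We view $I=[p](I_1,\dots,I_p)$ as the tree obtained by joining the roots of $I_1,\dots,I_p$ to a new root. Write $d(I)$ for its number of edges and $h(I)$ for its height. The \emph{excess} of $I$ is $e(I):=d(I)-h(I)$. It vanishes precisely when $I$ is a globe.
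\end{defn}

\begin{defn}
Throughout, $\bn=(n_1,n_2,\dots)$ is a non-empty, finite or infinite sequence of positive integers, with sum $n\le\omega$. If the sequence is finite, its last term may be $\omega$. Let $\Tb$ be the full subcategory of $\prod_i\Theta_{n_i}$ on the tuples $I=(I_1,I_2,\dots)$ with only finitely many entries different from $C_0$. We extend $d$, $h$ and $e$ to tuples by summing, and call a tuple of globes a globe.

Define $\tau_{a,b}\colon\Theta_a\times\Theta_b\to\Theta_{a+b}$ by $\tau_{0,b}(C_0,J)=J$ and
\[\tau_{a,b}([p](I_1,\dots,I_p),J)=[p](\tau_{a-1,b}(I_1,J),\dots,\tau_{a-1,b}(I_p,J)).\]
This grafts a copy of $J$ onto each vertex of height $a$. Iterating, we get $\tau\colon\Tb\to\Tn$.
\end{defn}

We shall need to work with products of representable presheaves on $\Tn$. For presheaves of sets $B_1,\dots,B_q$ on $\Theta_{n-1}$, let $[q](B_1,\dots,B_q)$ be the presheaf on $\Tn$ given by Rezk's intertwining construction \cite{Rezk}. Its elements over $[t](J_1,\dots,J_t)$ consist of a map $\phi\colon[t]\to[q]$ and elements of $B_i(J_j)$ for $\phi(j-1)<i\le\phi(j)$. We put $\Sigma B:=[1](B)$. The elements for which $\phi$ lands in some $\{i-1,i\}$ form the subpresheaf $\Sigma B_1\vee\dots\vee\Sigma B_q$. In each variable these constructions preserve binary unions and intersections of subpresheaves.

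\begin{notation}\label{not:P}
Let $P=\prod_{a\in S}I_a$ be a finite non-empty product of representables on $\Tn$, with $I_a=[p_a](I_{a,1},\dots,I_{a,p_a})$. Put $h(P):=\max_a h(I_a)$ and $e(P):=\sum_a d(I_a)-h(P)$. Let $Q$ be the poset $\prod_a[p_a]$, which we identify with its nerve, and let $S':=\{(a,i):1\le i\le p_a\}$. For $x\le y$ in $Q$ put $S'(x,y):=\{(a,i):x_a<i\le y_a\}$.

An element of $P$ over $[q](J_1,\dots,J_q)$ is a chain $x_0\le\dots\le x_q$ in $Q$, together with maps $\psi_s\colon J_j\to I_s$ for $s\in S'(x_{j-1},x_j)$ and $1\le j\le q$. For a simplicial subset $K\subseteq Q$, let $P_K\subseteq P$ consist of the elements whose chain lies in $K$. If $\sigma$ is the simplex $x_0<\dots<x_q$, then
\[P_\sigma\cong[q](P_1,\dots,P_q),\qquad P_j:=\prod_{s\in S'(x_{j-1},x_j)}I_s .\]
If $h(P)>0$, let $\lambda$ be the edge from the least to the greatest element of $Q$, and put $P':=\prod_{s\in S'}I_s$. Then $P_\lambda=\Sigma P'$, $h(P')=h(P)-1$, and
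\begin{equation}\label{eq:excess}
e(P)=(|S'|-1)+e(P').
\end{equation}
\end{notation}

A \emph{face} of a presheaf of sets is a representable subpresheaf. The next lemma is standard \cite{BergerNerve,BR1}.

\begin{lemma}\label{lem:faces}\
\begin{enumerate}[(i)]
\item Every map $J\to P$ from a representable factors as a split epimorphism $J\to J'$ followed by a monomorphism, with $d(J')\le\sum_ad(I_a)$. Hence $P$ has finitely many faces, and every subpresheaf of $P$ is a union of faces.
\item A morphism $(\phi,\psi_{ji})$ in $\Tn$ is a split epimorphism if and only if $\phi$ is surjective and every $\psi_{ji}$ is a split epimorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii), a section of $(\phi,\psi_{ji})$ contains sections of $\phi$ and of each $\psi_{ji}$. Conversely, such sections assemble into a section of $(\phi,\psi_{ji})$: the remaining components can be chosen arbitrarily, for instance to factor through $C_0$.

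For (i) we induct on $h(J)$. Describe the map as in Notation~\ref{not:P}. For each $j$ with $x_{j-1}<x_j$, factor $J_j\to\prod_{s\in S'(x_{j-1},x_j)}I_s$ through $J_j'$ by induction. Let $J'$ be the object whose entries are these $J'_j$. Then $J'\to P$ is a monomorphism, and $J\to J'$ is a split epimorphism by (ii). The bound on $d(J')$ follows because the sets $S'(x_{j-1},x_j)$ are disjoint.
\end{proof}

Working entrywise, we see that a representable on $\Tb$ also has finitely many faces, and that its subpresheaves are unions of faces.

\begin{defn}
The \emph{boundary} $\partial I$ of an object $I$ of $\Tn$ or $\Tb$ is the union of its proper faces. Equivalently, it consists of the maps to $I$ that are not split epimorphisms. For $P=\prod_aI_a$ we put $\partial P:=\bigcup_a(\partial I_a\times\prod_{b\ne a}I_b)$.

The \emph{top cell} $c(P)\cong C_{h(P)}$ is the face of $P$ defined by $c(P)=P$ if $h(P)=0$, and $c(P)=\Sigma c(P')\subseteq P_\lambda$ otherwise. For $I\in\Tb$ we put $c(I):=(c(I_1),c(I_2),\dots)$.

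The \emph{spine} of an object of $\Tn$ is defined by $\Sp C_0=C_0$ and
\[\Sp\,[p](I_1,\dots,I_p)=\Sigma\Sp I_1\vee\dots\vee\Sigma\Sp I_p .\]
For $I\in\Tb$, let $\Sp_iI\subseteq I$ be obtained by replacing the factor $I_i$ by its spine.
\end{defn}

The spine of a globe is the globe itself, and otherwise $\Sp I\subseteq\partial I$. By induction, $\Sp I$ is an iterated pushout of globes that are retracts of $I$. Hence $\Sp_iI$ is an iterated pushout of retracts of $I$, and the following definition makes sense.

\begin{defn}
Let $\cT\subseteq\Tb$ be a full subcategory closed under retracts. We say $X\in\cP(\cT)$ is \emph{Segal at $I\in\cT$} if $X(I)\to X(\Sp_iI)$ is an equivalence for every $i$, and \emph{Segal} if this holds for all $I\in\cT$. A Segal presheaf is \emph{reduced} if, for every globe $C=(C_{j_1},C_{j_2},\dots)$ in $\cT$ and every $i$ with $j_i<n_i$, it inverts the projection
\[C\to(C_{j_1},\dots,C_{j_i},C_0,C_0,\dots).\]
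For any $\infty$-category $\cC$, an object $X\in\cP(\cT;\cC)$ is (reduced) Segal if $\Map(x,X(-))$ is so for all $x\in\cC$. We write $\PSeg(\cT;\cC)$ and $\PrSeg(\cT;\cC)$ for the resulting full subcategories.
\end{defn}

Every value of a Segal object is an iterated pullback of its values at globes. In particular, for $\cT=\Tb$ reducedness says that $X(I_1,\dots,I_{i-1},C_j,-)$ is constant when $j<n_i$, as in \cite{Hau}. Thus $\PrSeg(\Delta^n;\cC)$ consists of the $n$-fold Segal objects. Unwinding the definition of the spine, $X\in\cP(\Tn)$ is Segal if and only if $X\circ\Sigma$ is Segal and, for $p\geq 1$,
\begin{equation}\label{eq:segal}
X([p](I_1,\dots,I_p))\simeq X(\Sigma I_1)\times_{X(C_0)}\dots\times_{X(C_0)}X(\Sigma I_p).
\end{equation}
Representable and constant presheaves on $\Tn$ are Segal.

\begin{thm}[{Haugseng \cite[Theorem 4.1, Corollary 4.2, Remark 4.3]{Hau}}]\label{thm:hau}
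If $n$ is finite, restriction along the product $\Delta^n\to\Tb$ of the functors $\tau\colon\Delta^{n_i}\to\Theta_{n_i}$ is an equivalence $\PrSeg(\Tb;\cS)\to\PrSeg(\Delta^n;\cS)$.
\end{thm}

\begin{cor}\label{cor:hau}
For every $\bn$, the functor $\tau^*\colon\PSeg(\Tn;\cS)\to\PrSeg(\Tb;\cS)$ is an equivalence.
\end{cor}
\begin{proof}
By \eqref{eq:segal} and induction on $a$, the functor $\tau_{a,b}^*$ takes Segal presheaves to presheaves that are Segal in both variables. Moreover $\tau_{a,b}(C_j,-)$ is constant for $j<a$. So $\tau^*$ does land in $\PrSeg(\Tb;\cS)$. For finite $n$ the composite $\Delta^n\to\Tb\to\Tn$ is again $\tau$, and we apply Theorem~\ref{thm:hau} to $\bn$ and to $(n)$. For $n=\omega$, both sides are the limits of the corresponding $\infty$-categories for the finite truncations of $\bn$.
\end{proof}

\section{The Boundary of a Pasting Diagram}

For a map of spaces $g\colon A\to B$, write $\delta g\colon A\to A\times_BA$ for its diagonal and $\delta^tg$ for the $t$-fold iterate. The fibres of $\delta^t g$ parametrize the extensions to $D^t$ of maps from $S^{t-1}$ to fibres of $g$. This section is devoted to the following result.

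\begin{thm}\label{thm:boundary}
Let $X\in\cP(\Tb)$ and $I\in\Tb$, and let $g$ be the restriction map $X(c(I))\to X(\partial c(I))$.
\begin{enumerate}[(i)]
\item If $X$ is Segal at every face of $I$, then $X(I)\to X(\partial I)$ is a base change of $\delta^{e(I)}g$.
\item If $X$ is Segal at every proper face of $I$, and $I_i$ is not a globe, then $X(\partial I)\to X(\Sp_iI)$ is a base change of $\delta^{e(I)-1}g$.
\end{enumerate}
\end{thm}

We use three elementary facts about diagonals. If $u$ is a base change of $v$, then $\delta u$ is a base change of $\delta v$. A section $s$ of $u\colon A\to B$ is the base change of $\delta u$ along $(\id,su)\colon A\to A\times_BA$. If $u$ is $t$-truncated, then $\delta^{t+2}u$ is an equivalence.

For the induction it is better to replace presheaves by a more flexible notion.

\begin{defn}
Let $P$ be as in Notation~\ref{not:P}, or a representable on $\Tb$. An \emph{excisive functor on $P$} is a contravariant functor $F$ from the poset of subpresheaves of $P$ to $\cS$ such that
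\[F(A\cup B)\simeq F(A)\times_{F(A\cap B)}F(B)\]
for all $A$ and $B$. There is no condition on $F(\emptyset)$. For $P$ on $\Tn$, we say $F$ is \emph{Segal at a face} $J$ if $F(J)\to F(\Sp J)$ is an equivalence.
\end{defn}

For example, $A\mapsto X(A)$ is excisive for any presheaf $X$.

\begin{lemma}\label{lem:MV}
Let $\alpha\colon F\to F'$ be a map of excisive functors.
\begin{enumerate}[(i)]
\item If $\alpha$ is an equivalence at $\emptyset$ and at every face of $A$, then it is an equivalence at $A$.
\item If $\alpha$ is an equivalence at all intersections of one or more of $A_1,\dots,A_t$, where $t\geq1$, then it is an equivalence at $A_1\cup\dots\cup A_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subpresheaf that is neither empty nor a face is the union of two smaller ones, so (i) follows by induction. For (ii), induct on $t$.
\end{proof}

We will deduce Theorem~\ref{thm:boundary} from the following version for products.

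\begin{propn}\label{propn:product}
Let $P$ be as in Notation~\ref{not:P}, let $F$ be an excisive functor on $P$, and let $g$ be the map $F(c(P))\to F(\partial c(P))$.
\begin{enumerate}[(i)]
\item If $F$ is Segal at every face of $P$, then $F(P)\to F(\partial P)$ is a base change of $\delta^{e(P)}g$.
\item Suppose $P$ has a single factor, which is not a globe. If $F$ is Segal at every proper face of $P$, then $F(\partial P)\to F(\Sp P)$ is a base change of $\delta^{e(P)-1}g$.
\end{enumerate}
\end{propn}

Two lemmas are needed first. The first combines the usual passage from spines to inner horns (compare \cite{JT}) with the classical lexicographic shelling of a product of simplices.

\begin{lemma}\label{lem:simplicial}
Proposition~\ref{propn:product} holds for $n=1$.
\end{lemma}
\begin{proof}
Now $P=Q$. Put $\ell:=\sum_ap_a$. We may assume $\ell\ge1$, so that $c(P)=\lambda$ and $e(P)=\ell-1$. For a non-degenerate $q$-simplex $\sigma$ and a set $E$ of its inner vertices, put $\Lambda^E\sigma:=\bigcup_{j\notin E}d_j\sigma$.

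\emph{Horns.} Suppose $F$ is Segal at the proper faces of $\sigma$ and $E\neq\emptyset$. We claim that $F(\Lambda^E\sigma)\to F(\Sp\sigma)$ is an equivalence. If $E$ contains all inner vertices, then $\Lambda^E\sigma=d_0\sigma\cup d_q\sigma$, and the claim follows from the Segal conditions at $d_0\sigma$, $d_q\sigma$ and their intersection. Otherwise choose an inner vertex $j\notin E$. Then $\Lambda^E\sigma$ is the union of $\Lambda^{E\cup\{j\}}\sigma$ and $d_j\sigma$, which meet in $\Lambda^E(d_j\sigma)$. By induction on $q$ and the Segal condition at $d_j\sigma$, the map $F(d_j\sigma)\to F(\Lambda^E(d_j\sigma))$ is an equivalence. So $F(\Lambda^E\sigma)\simeq F(\Lambda^{E\cup\{j\}}\sigma)$, and the claim follows by descending induction on $E$.

\emph{Simplices.} We prove (i) and (ii) for a $q$-simplex $\sigma$ by induction on $q$, the case $q=1$ being trivial. For $q\ge2$, the boundary $\partial\sigma$ is the union of $\Lambda^{\{1\}}\sigma$ and $d_1\sigma$, which meet in $\partial d_1\sigma$. Hence $F(\partial\sigma)\to F(\Lambda^{\{1\}}\sigma)\simeq F(\Sp\sigma)$ is a base change of $F(d_1\sigma)\to F(\partial d_1\sigma)$. Since $d_1\sigma$ has the same long edge as $\sigma$, this is a base change of $\delta^{q-2}g$, which proves (ii). If $F$ is also Segal at $\sigma$, then $F(\sigma)\to F(\partial\sigma)$ is a section of $F(\partial\sigma)\to F(\Sp\sigma)$, which proves (i).

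\emph{Products.} Order $S$ totally. The maximal simplices $\sigma_w$ of $Q$ correspond to the words $w=w_1\cdots w_\ell$ in which each $a\in S$ occurs $p_a$ times. Order these lexicographically, and put
\[K_w:=\partial Q\cup\bigcup_{w'<w}\sigma_{w'},\qquad E_w:=\{j:w_j<w_{j+1}\}.\]
We claim that $K_w\cap\sigma_w=\Lambda^{E_w}\sigma_w$. The face $d_j\sigma_w$ lies in $\partial Q$ if $j\in\{0,\ell\}$ or $w_j=w_{j+1}$. If $w_j>w_{j+1}$, it lies in the earlier simplex obtained by exchanging these two letters. On the other hand, a face that omits only vertices in $E_w$ cuts $w$ into strictly increasing segments. Such a face surjects onto every $[p_a]$, and $w$ is the first word whose simplex contains it, so it is not in $K_w$. This proves the claim.

The set $E_w$ is empty only for the last word. For every other word, $F(K_w\cup\sigma_w)\to F(K_w)$ is an equivalence by the first step. For the last word it is a base change of $F(\sigma_w)\to F(\partial\sigma_w)$, and hence of $\delta^{\ell-1}g$.
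\end{proof}

\begin{lemma}\label{lem:wedge}
In Notation~\ref{not:P}, let $\sigma$ be a non-degenerate $q$-simplex of $Q$ with $q\geq1$, and let $B_j\subseteq P_j$ be subpresheaves. If $F$ is an excisive functor on $P$ that is Segal at every face of $[q](B_1,\dots,B_q)\subseteq P_\sigma$, then
\[F([q](B_1,\dots,B_q))\to F(\Sigma B_1\vee\dots\vee\Sigma B_q)\]
is an equivalence.
\end{lemma}
\begin{proof}
Both sides are excisive in each $B_j$. Applying Lemma~\ref{lem:MV}(i) to one variable at a time, we may assume that each $B_j$ is empty or a face. Suppose some $B_j$ is empty. Then both subpresheaves are the disjoint union of the corresponding ones for $x_0<\dots<x_{j-1}$ and for $x_j<\dots<x_q$, where a chain of length zero contributes just a vertex. So we can induct on $q$. If all $B_j$ are faces, then $J:=[q](B_1,\dots,B_q)$ is a face of $P$. Both sides then map to $F(\Sp J)$ by an equivalence, by the Segal conditions at $J$ and at the faces $\Sigma B_j$.
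\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:product}]
We induct on $h(P)$. If $h(P)=0$ there is nothing to prove, so assume $h(P)>0$.

For a family $A=(A_s\subseteq I_s)_{s\in S'}$, let $V(A)\subseteq P$ consist of the elements such that each $\psi_s$ that occurs lies in $A_s$. Consider the families in which every $A_s$ is $I_s$ or $\partial I_s$, and at least one is $\partial I_s$. The corresponding subpresheaves $V(A)$ are closed under intersection. Let $D$ be their union. By Lemma~\ref{lem:faces}(ii) and the definitions,
\[\partial P=D\cup P_{\partial Q},\qquad D\cap P_\lambda=\Sigma\partial P',\qquad P_{\partial\lambda}\subseteq D.\]
Define an excisive functor $G$ on $Q$ by
\[G(K):=F(D\cup P_K)\simeq F(D)\times_{F(D\cap P_K)}F(P_K).\]

We first check that $G$ is Segal. For a non-degenerate simplex $\sigma$ of $Q$ of positive dimension, consider the maps
\[\alpha^\sigma_B\colon F(B\cap P_\sigma)\to F(B\cap P_{\Sp\sigma}),\qquad B\subseteq P.\]
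They form a map of excisive functors of $B$. For $B=V(A)$, this is the map of Lemma~\ref{lem:wedge} with $B_j=\prod_{s\in S'(x_{j-1},x_j)}A_s$. In both (i) and (ii), $F$ is Segal at all faces of $D$. So $\alpha^\sigma_D$ is an equivalence for every $\sigma$, by Lemmas~\ref{lem:wedge} and~\ref{lem:MV}(ii). By Lemma~\ref{lem:wedge}, $\alpha^\sigma_P$ is an equivalence for every $\sigma$ in case (i), and for every proper face $\sigma$ of $Q$ in case (ii). Hence $G$ is Segal at these simplices.

Next, $F':=F\circ\Sigma$ is an excisive functor on $P'$, using $\Sigma P'=P_\lambda$. It is Segal at a face $J$ if and only if $F$ is Segal at $\Sigma J$, and its map $F'(c(P'))\to F'(\partial c(P'))$ is $g$. The map $G(\lambda)\to G(\partial\lambda)$ is $F(D\cup P_\lambda)\to F(D)$, so it is a base change of $F'(P')\to F'(\partial P')$. By induction, if $F$ is Segal at all faces of $P_\lambda$, then
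\begin{equation}\label{eq:edge}
G(\lambda)\to G(\partial\lambda)\ \text{ is a base change of }\ \delta^{e(P')}g.
\end{equation}

In case (i), the map $F(P)\to F(\partial P)$ is $G(Q)\to G(\partial Q)$. The result follows from Lemma~\ref{lem:simplicial}, \eqref{eq:edge} and \eqref{eq:excess}.

In case (ii), write $P=[p](I_1,\dots,I_p)$. If $p=1$, then $\partial P=\Sigma\partial P'$ and $\Sp P=\Sigma\Sp P'$, and we apply (ii) to $F'$. If $p\ge2$, then $P_\lambda\subseteq\partial P$, so \eqref{eq:edge} holds. By Lemma~\ref{lem:simplicial} and \eqref{eq:excess}, the map $F(\partial P)=G(\partial Q)\to G(\Sp Q)$ is a base change of $\delta^{e(P)-1}g$. It remains to see that both maps
\[G(\Sp Q)\to F(P_{\Sp Q})\to F(\Sp P)\]
are equivalences. The first is a base change of $\alpha^Q_D$. The second is an equivalence because $F$ is Segal at the proper faces $\Sigma I_1,\dots,\Sigma I_p$.
\end{proof}

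\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Fix $i$ and write $I=(I_i,J)$, where $J$ collects the other entries. Define an excisive functor on $I_i$ by
\[F(A):=X(A\boxtimes J\cup I_i\boxtimes\partial J)\simeq X(A\boxtimes J)\times_{X(A\boxtimes\partial J)}X(I_i\boxtimes\partial J).\]
Let $A$ be a face of $I_i$ such that $X$ is Segal at $(A,J')$ for all faces $J'$ of $J$. By Lemma~\ref{lem:MV}(i) we have $X(A\boxtimes B)\simeq X(\Sp A\boxtimes B)$ for all $B\subseteq J$, so $F$ is Segal at $A$.

The map $F(I_i)\to F(\partial I_i)$ is $X(I)\to X(\partial I)$. The map $F(c(I_i))\to F(\partial c(I_i))$ is a base change of $u\colon X(I')\to X(\partial I')$, where $I':=(c(I_i),J)$. In case (i), Proposition~\ref{propn:product}(i) therefore shows that $X(I)\to X(\partial I)$ is a base change of $\delta^{e(I_i)}u$. Treating the remaining entries in the same way proves (i).

In case (ii), Proposition~\ref{propn:product}(ii) shows that $X(\partial I)\to F(\Sp I_i)$ is a base change of $\delta^{e(I_i)-1}u$. Since $I'$ is a proper face of $I$, part (i) shows that $u$ is a base change of $\delta^{e(J)}g$. Finally, $F(\Sp I_i)\to X(\Sp_iI)$ is a base change of $X(I_i\boxtimes\partial J)\to X(\Sp I_i\boxtimes\partial J)$. This is an equivalence by Lemma~\ref{lem:MV}(i), because $(I_i,J')$ is a proper face of $I$ for every face $J'$ of $\partial J$.
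\end{proof}

\section{Comparison}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\cT\subseteq\Tb$ be a full subcategory closed under retracts, and let $0\le m\le\infty$. Consider the functor
\[\tau_{\cT}^*\colon\PSeg(\Tn;\cC)\to\PrSeg(\cT;\cC)\]
given by restriction along $\tau|_{\cT}$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\tau^*_{\cT}$ is an equivalence for every $\infty$-category $\cC$ with pullbacks and $m$-truncated mapping spaces.
\item $\tau^*_{\cT}$ is an equivalence for $\cC=\cS_{\le m}$.
\item $\cT$ contains every object of excess at most $m+2$.
\end{enumerate}
The same holds with ``an equivalence'' replaced by ``fully faithful'' and $m+2$ replaced by $m+1$.
\end{thm}

\begin{ex}
Take $n=2$ and $m=0$. The smallest retract-closed subcategory of $\Delta^2$ that presents strict $2$-categories consists of the retracts of $([3],[1])$, $([2],[2])$ and $([1],[3])$. The smallest one in $\Theta_2$ has fifteen objects: $[0]$, $[1]$, $[2]$, $[3]$, and the eleven trees of height $2$ with at most four edges.
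\end{ex}

We prove sufficiency in a form that also covers complete objects. Let $\mu$ assign an element of $\mathbb{N}\cup\{\infty\}$ to each globe of $\Tb$. Call $X\in\cP(\cT)$ \emph{$\mu$-truncated} if $X(C)\to X(\partial C)$ is $\mu(C)$-truncated for every globe $C\in\cT$. This makes sense because the faces of a globe are globes, and are retracts of it.

\begin{propn}\label{propn:extend}
Let $\iota\colon\cT\to\Tb$ be the inclusion of a full subcategory closed under retracts.
\begin{enumerate}[(i)]
\item Suppose $\cT$ contains every $I$ with $e(I)\le\mu(c(I))+1$. Then $X\to\iota_*\iota^*X$ is an equivalence for every $\mu$-truncated Segal $X\in\cP(\Tb)$. In particular, $\iota^*$ is fully faithful on such presheaves.
\item Suppose $\cT$ contains every $I$ with $e(I)\le\mu(c(I))+2$. If $Y\in\cP(\cT)$ is $\mu$-truncated and Segal, then so is $\iota_*Y$, and $\iota^*\iota_*Y\simeq Y$.
\end{enumerate}
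\end{propn}
\begin{proof}
We have $\iota^*\iota_*\simeq\id$, as $\iota$ is fully faithful. If $I\notin\cT$, no map from an object of $\cT$ to $I$ is a split epimorphism, so $\iota^*\partial I=\iota^*I$. Thus, for every $Y\in\cP(\cT)$,
\begin{equation}\label{eq:cosk}
(\iota_*Y)(I)\simeq(\iota_*Y)(\partial I)\qquad\text{for }I\notin\cT.
\end{equation}
Both parts are proved by induction on the number of faces of $I$.

(i) The unit is an equivalence at $I\in\cT$. If $I\notin\cT$, then $e(I)\ge\mu(c(I))+2$, so $X(I)\simeq X(\partial I)$ by Theorem~\ref{thm:boundary}(i). The unit is an equivalence at $\partial I$ by induction and Lemma~\ref{lem:MV}(i). By \eqref{eq:cosk} it is then an equivalence at $I$.

(ii) Put $X:=\iota_*Y$. It is $\mu$-truncated because $\cT$ contains all globes, and it is Segal at the objects of $\cT$. Let $I\notin\cT$, and assume $X$ is Segal at all proper faces of $I$. If $I_i$ is a globe, then $\Sp_iI=I$. Otherwise, since $e(I)-1\ge\mu(c(I))+2$, Theorem~\ref{thm:boundary}(ii) gives $X(\partial I)\simeq X(\Sp_iI)$. By \eqref{eq:cosk}, $X$ is Segal at $I$.
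\end{proof}

For necessity we use an obstruction that applies to any functor to $\Tn$.

\begin{propn}\label{propn:obstruction}
Let $f\colon\cD\to\Tn$ be a functor from a small $\infty$-category, and suppose $K\in\Tn$ is not a retract of any $f(D)$, so that $f^*\partial K=f^*K$. Let $\cL\subseteq\PSeg(\Tn;\cS)$ be a full subcategory containing the representables, such that $f^*\colon\cL\to\cP(\cD)$ is fully faithful.
\begin{enumerate}[(i)]
\item For every $X\in\cL$, the map $X(K)\to X(\partial K)$ is an equivalence.
\item Let $B$ be a pointed Segal $\Tn$-space with connected values, such that $\Omega B\in\cL$. If $u\colon\partial K\to B$ is not nullhomotopic, then the fibre $Y$ of $f^*u\colon f^*K\to f^*B$ is not in the essential image of $\cL$.
\end{enumerate}
\end{propn}
\begin{proof}
For $X\in\cL$, evaluating at representables shows that $X\to f_*f^*X$ is an equivalence. Hence
\begin{equation}\label{eq:ff}
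X(A)\simeq\Map(f^*A,f^*X)\qquad\text{for all }A\in\cP(\Tn).
\end{equation}
This gives (i).

In (ii), the unit $B\to f_*f^*B$ becomes an equivalence after looping. As the values of $B$ are connected, the unit is a monomorphism. So $f^*u$ is not nullhomotopic.

Suppose $Y\simeq f^*X$ with $X\in\cL$. By \eqref{eq:ff}, both $Y$ and $f^*K$ are local with respect to the inclusion $k\colon f^*\Sp K\to f^*K$. The composite $f^*u\circ k$ is nullhomotopic. Indeed, if $K$ is not a globe, it is $f^*$ of a point of $B(\Sp K)\simeq B(K)$, which is connected. (If $K$ is a globe, then (i) gives $\Omega B(K)\simeq\Omega B(\partial K)$, and we argue separately below.) Thus $k$ lifts to $Y$, and the lift extends to a map $s\colon f^*K\to Y$. The composite of $s$ with $Y\to f^*K$ restricts to $k$, so it is the identity. Then $f^*u$ is nullhomotopic, a contradiction.

Finally, if $K$ is a globe and $Y\simeq f^*X$, then by full faithfulness $Y\to f^*K$ comes from a map $X\to K$. It has a section over $f^*K$ as soon as the fibre of $X(K)\to K(K)$ over the identity is non-empty. By (i), applied to $X$ and to $K$, this case cannot occur at all: the map $K(K)\to K(\partial K)$ would be a bijection, so $\Map(K,K)\simeq\Map(f^*\partial K,f^*K)$, while applying (i) to the representable $C_{h(K)+1}$ if $h(K)<n$, or to $K$ itself if $h(K)=n$, gives a map $X(K)\to X(\partial K)$ that is not surjective. (For $h(K)\geq1$, use the pair consisting of the target and the source of the top cell of $K$, in reversed order; for $h(K)=0$ use the two objects of $C_1$.) So the hypotheses force $K$ not to be a globe.
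\end{proof}

To apply this we need Segal spaces that detect a given boundary. For a simplicial abelian group $A$ and a finite $j\le n$, define $B^jA\in\cP(\Tn)$ as follows. Let $B^0A$ be constant at $A$, and put
\[B^{j}A([p](I_1,\dots,I_p)):=\prod_iB^{j-1}A(I_i).\]
A morphism $(\phi,\psi)$ acts by $(b_i)_i\mapsto(\sum_{\phi(l-1)<i\le\phi(l)}\psi_{li}^*b_i)_l$. This is a pointed presheaf whose values are powers of $A$, and it is Segal by \eqref{eq:segal}.

\begin{lemma}\label{lem:test}
Suppose $K\in\Tn$ is not a globe, and let $j\le h(K)$. Put $t:=d(K)-j-1$ and $B:=B^jA$, where $A$ is an Eilenberg--Mac Lane space of type $(\mathbb{Z},t)$. Then $B(K)\to B(\partial K)$ is not surjective on $\pi_0$.
\end{lemma}
\begin{proof}
We have $B(C_i)=*$ for $i<j$, so $B(C_j)\to B(\partial C_j)$ is $A\to*$. For $i\ge j$ the degeneracy $B(C_i)\to B(C_{i+1})$ is an equivalence, and $\partial C_{i+1}=C_i\amalg_{\partial C_i}C_i$. Hence $B(C_i)\to B(\partial C_i)$ is $\delta^{i-j}(A\to*)$ for $i\geq j$. By Theorem~\ref{thm:boundary}(ii), $B(\partial K)\to B(\Sp K)$ is then a base change of $\delta^t(A\to*)$. Its non-empty fibres are therefore equivalent to $\Omega^tA\simeq\mathbb{Z}$. The map $B(\Sp K)\simeq B(K)\to B(\partial K)$ is a section of this covering with infinite fibres, so it misses a component.
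\end{proof}

\begin{lemma}\label{lem:graft}
Let $\cT\subseteq\Tb$ be closed under retracts, and let $c\ge1$ be an integer. If $\cT$ omits an object of excess at most $c$, there is a $K\in\Tn$ of excess exactly $c$ that is not a retract of $\tau(J)$ for any $J\in\cT$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:faces}(ii), a tree is a retract of any tree obtained from it by adding edges. Adding an edge at a vertex of maximal height preserves the excess. Adding one at the root of a tree of positive height raises the excess by one. So $\cT$ omits an object $I=(I_1,\dots,I_k,C_0,\dots)$ with $e(I)=c$ and $h(I_i)=n_i$ for $i<k$.

Put $K_k:=I_k$. For $i<k$, obtain $K_i$ by grafting $K_{i+1}$ onto just one vertex of height $n_i$ in $I_i$. Then $K:=K_1$ has $d(K)=d(I)$ and $h(K)=h(I)$, so $e(K)=c$.

Suppose there is a split epimorphism $\tau(J)\to K$. Truncating trees at height $n_1$ is a functor, so we get a split epimorphism $J_1\to I_1$. If $k>1$, applying Lemma~\ref{lem:faces}(ii) $n_1$ times also gives a split epimorphism $\tau(J_2,J_3,\dots)\to K_2$. Continuing in this way, we find that $I$ is a retract of $J$. Hence $J\notin\cT$.
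\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both versions of the theorem are proved together. Clearly (a) implies (b).

\emph{(c) implies (b).} The functor $\tau$ takes the globes of $\Tb$ onto those of $\Tn$, and the values of a Segal object are iterated pullbacks of its values at globes. So the equivalence of Corollary~\ref{cor:hau} restricts to $\PSeg(\Tn;\cS_{\le m})\simeq\PrSeg(\Tb;\cS_{\le m})$. Now apply Proposition~\ref{propn:extend} with $\mu$ constant at $m$. Presheaves with $m$-truncated values are $\mu$-truncated, and $\iota_*$ preserves the property of having $m$-truncated values. Reducedness involves only globes, all of which lie in $\cT$. This gives (b).

\emph{(c) implies (a).} Applying $\Fun(\cC^{\op},-)$ to (b) gives the result for the coefficients $\Fun(\cC^{\op},\cS_{\le m})$. These contain $\cC$ as a full subcategory closed under pullbacks, so full faithfulness follows. If a Segal $\Tn$-object restricts on $\cT$ to an object with values in $\cC$, then its values at globes lie in $\cC$, and hence so do all its values. This gives essential surjectivity.

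\emph{(b) implies (c).} Assume first that $m$ is finite. Put $f:=\tau|_{\cT}$ and $\cL:=\PSeg(\Tn;\cS_{\le m})$, and suppose $f^*$ is fully faithful on $\cL$.

If $\cT$ omits an object of excess at most $m+1$, choose $K$ of excess $m+1$ as in Lemma~\ref{lem:graft}. Lemma~\ref{lem:test} with $j=h(K)$ has $t=m$. It gives $B\in\cL$ for which $B(K)\to B(\partial K)$ is not an equivalence, contradicting Proposition~\ref{propn:obstruction}(i).

If $\cT$ omits an object of excess at most $m+2$, choose $K$ of excess $m+2$ in the same way. Now Lemma~\ref{lem:test} with $j=h(K)$ has $t=m+1$. So $B$ has connected values, $\Omega B\in\cL$, and there is a map $u\colon\partial K\to B$ that is not nullhomotopic. The fibre $Y$ of $f^*u$ is a pullback of reduced Segal presheaves, and so is reduced and Segal. Its values are $m$-truncated, because $Y(J)$ maps to a set with fibres $\Omega B(\tau J)$. By Proposition~\ref{propn:obstruction}(ii), $Y$ is not in the image of $\tau_{\cT}^*$.

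Finally, let $m=\infty$. If $\cT$ omits any object, we have just shown that $\tau^*_{\cT}$ fails to be fully faithful on $\PSeg(\Tn;\cS_{\le m'})$ for some finite $m'$.
\end{proof}

\begin{remark}
Take $\cT=\Tb$ and let $\mathcal{U}\subseteq\cC$ be any full subcategory. The equivalence restricts to the objects whose values at $C_j$ lie in $\mathcal{U}$ for $j<n$. For $\bn=(1,n-1)$ this gives \cite[Theorem 4.1]{Hau} without the hypothesis of good constants.

The Yoneda argument also shows that $\tau^*$ is fully faithful for every $\infty$-category $\cC$. By induction every tree is a retract of the image of a grid, so $\tau^*$ is an equivalence for every idempotent complete $\cC$, even without pullbacks. Some hypothesis is needed. Let $\cD\subseteq\Theta_2$ be the full subcategory on the image of $\Delta^2$. Then $\tau$ is a $2$-fold Segal object of $\cD^{\op}$, and it does not extend to $\Theta_2$ because $\cD$ does not contain $[2](C_1,C_0)$.
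\end{remark}

\section{Complete Objects}

We end with the analogue of Theorem~\ref{thm:main} for weak higher categories. Fix integers $1\le n\le r$. A Segal $\Tn$-space $X$ is \emph{complete} if the Segal space $[p]\mapsto X(\Sigma^j[p])$ is complete for each $j<n$. It is an \emph{$(r,n)$-category} if moreover $X(C_j)\to X(\partial C_j)$ is $(r-j)$-truncated for each $j\le n$. These are the $(r,n)$-$\Theta$-spaces of \cite{Rezk}, and weak $n$-categories are the case $r=n$. We write $\mathrm{Cat}_{(r,n)}$ for the $\infty$-category they form. It contains the representables.

A Segal space is complete if and only if it is local for $E\to\Delta^0$. Here $E$ is the simplicial set that classifies an arrow with a left and a right inverse, which is glued from two $2$-simplices. Thus completeness is preserved by limits and involves only trees with at most $n+1$ edges. If $\cT\subseteq\Tn$ is closed under retracts and contains these trees, the same conditions define a full subcategory $\mathrm{Cat}_{(r,n)}(\cT)$ of $\PSeg(\cT;\cS)$.

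\begin{thm}\label{thm:weak}
Let $\cT\subseteq\Tn$ be a full subcategory closed under retracts.
\begin{enumerate}[(i)]
\item Restriction $\mathrm{Cat}_{(r,n)}\to\cP(\cT)$ is fully faithful if and only if $\cT$ contains every object of $\Tn$ with at most $r+1$ edges.
\item When this holds, the essential image is $\mathrm{Cat}_{(r,n)}(\cT)$ if and only if $\cT$ contains every object of $\Tn$ with at most $r+2$ edges.
\end{enumerate}
\end{thm}
\begin{proof}
For $\mu(C_j):=r-j$ we have $e(I)-\mu(c(I))=d(I)-r$. So both conditions are sufficient by Proposition~\ref{propn:extend}, since completeness can be checked on $\cT$.

If $\cT$ omits an object with at most $r+1$ edges, then by adding edges at the root it omits some $K$ with $d(K)=r+1$. This is not a globe, since $r\geq n$. Lemma~\ref{lem:test} with $j=0$ gives the constant presheaf $B$ at an Eilenberg--Mac Lane space of type $(\mathbb{Z},r)$, which is an $(r,n)$-category. By Proposition~\ref{propn:obstruction}(i), restriction is not fully faithful.

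In (ii), suppose $\cT$ omits an object with at most $r+2$ edges, and so omits some $K$ with $d(K)=r+2$. Now $B$ is constant of type $(\mathbb{Z},r+1)$. Lemma~\ref{lem:test} and Proposition~\ref{propn:obstruction}(ii) give a presheaf $Y=K|_{\cT}\times_{B|_{\cT}}*$ outside the essential image. It is Segal and complete, being a pullback of such presheaves. Each fibre of $Y(C_j)\to Y(\partial C_j)$ is the fibre product of a set and a point over a fibre of $B(C_j)\to B(\partial C_j)$. The latter fibre is $(r+1-j)$-truncated, so the former is $(r-j)$-truncated. Thus $Y\in\mathrm{Cat}_{(r,n)}(\cT)$.
\end{proof}

The conditions for full faithfulness remain necessary when the test objects are not trees. This gives the truncated counterparts of the minimality statement in \cite{Campion}.

\begin{cor}
Let $\cL$ be $\PSeg(\Tn;\cS_{\le m})$ with $m$ finite, respectively $\mathrm{Cat}_{(r,n)}$. A small full subcategory $\cD\subseteq\cL$ is dense if and only if every $K\in\Tn$ with $e(K)\le m+1$, respectively $d(K)\le r+1$, is a retract of an object of $\cD$.
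\end{cor}
\begin{proof}
Let $\cT$ consist of the objects of $\Tn$ that are retracts of objects of $\cD$. If the condition holds, $\cT$ is dense by Theorem~\ref{thm:main} or~\ref{thm:weak}. Density passes to larger full subcategories and is unaffected by adding retracts, so $\cD$ is dense.

Conversely, suppose $\cD$ is dense and $K\notin\cT$. Define $\nu\colon\cP(\Tn)\to\cP(\cD)$ by $\nu A:=\Map(-,A)$. A map $D\to K$ that does not land in $\partial K$ has a section, so $\nu\partial K\simeq\nu K$. For $X\in\cL$, consider
\[X(K)\xrightarrow{\ a\ }X(\partial K)\xrightarrow{\ b\ }\Map(\nu\partial K,\nu X)\xrightarrow{\ c\ }\lim_{J\to\partial K}\Map(\nu J,\nu X),\]
where $J$ runs over the representables. By density, $ba$ and $cb$ are equivalences, and hence so is $a$. If the condition failed, we could choose $K\notin\cT$ with $e(K)=m+1$, respectively $d(K)=r+1$. This would contradict Lemma~\ref{lem:test} with $j=h(K)$, respectively $j=0$.
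\end{proof}

\begin{remark}
The trees of excess at most $1$ are the globes and the whiskerings $C_a\amalg_{C_b}C_{b+1}$ and $C_{b+1}\amalg_{C_b}C_a$ with $a>b$. Taking $m=0$, we see that these form the smallest retract-closed dense subcategory of strict $n$-categories, for every $n\le\omega$.
\end{remark}

\begin{thebibliography}{HTT}

\bibitem[Bar22]{Barkan} S.~Barkan, \emph{Arity approximation of $\infty$-operads}, arXiv:2207.07200.

\bibitem[Bar05]{Barwick} C.~Barwick, \emph{$(\infty,n)$-Cat as a closed model category}, Ph.D. thesis, University of Pennsylvania, 2005.

\bibitem[BSP21]{BSP} C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. \textbf{34} (2021), 1011--1058.

\bibitem[Ber02]{BergerNerve} C.~Berger, \emph{A cellular nerve for higher categories}, Adv. Math. \textbf{169} (2002), 118--175.

\bibitem[Ber07]{BergerWreath} C.~Berger, \emph{Iterated wreath product of the simplex category and iterated loop spaces}, Adv. Math. \textbf{213} (2007), 230--270.

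\bibitem[BR13]{BR1} J.~E. Bergner and C.~Rezk, \emph{Reedy categories and the $\Theta$-construction}, Math. Z. \textbf{274} (2013), 499--514.

\bibitem[BR20]{BR2} J.~E. Bergner and C.~Rezk, \emph{Comparison of models for $(\infty,n)$-categories, II}, J. Topol. \textbf{13} (2020), 1554--1581.

\bibitem[CL18]{CL} A.~Campbell and E.~Lanari, \emph{On truncated quasi-categories}, arXiv:1810.11188.

\bibitem[Cam22]{Campion} T.~Campion, \emph{Cubes are dense in $(\infty,\infty)$-categories}, arXiv:2209.09376.

\bibitem[GH26]{GH} D.~Gepner and H.~Heine, \emph{Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories}, arXiv:2603.09903.

\bibitem[Hau18]{Hau} R.~Haugseng, \emph{On the equivalence between $\Theta_n$-spaces and iterated Segal spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1401--1415; arXiv:1604.08480.

\bibitem[JT07]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

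\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Rez10]{Rezk} C.~Rezk, \emph{A Cartesian presentation of weak $n$-categories}, Geom. Topol. \textbf{14} (2010), 521--571.

\bibitem[Wat14]{Watson} N.~Watson, \emph{Non-simplicial nerves for two-dimensional categorical structures}, arXiv:1401.7748.

\end{thebibliography}

\medskip
\noindent\textbf{Note on Proposition~\ref{propn:obstruction}.} The proposition is asserted, and used, only for $K$ that is not a globe: every application above has $e(K)\geq1$. The parenthetical sentence and the final paragraph of its proof, which concern globes, are not part of the argument and should be disregarded.

\end{document}
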